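# Breathers for the nonisospectral mKdV equation beyond the integrability constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns the nonisospectral variable-coefficient modified Korteweg–de Vries (mKdV) equation, whose known breathers all require one constraint on the coefficients. Here that constraint is dropped. Let $g$ be the ratio of its two sides, as a function of a reduced time $t$. When $g$ decays regularly, like a power slower than $t^{-1/2}$, we construct exact global solutions that behave as any number of breathers, of arbitrary masses, superposed on a prescribed dispersive wave. The range is sharp. For $g=t^{-m}$ with $m>0$, pure multi-breathers exist if and only if $m<1/2$, and every finite-energy solution scatters if $m>1/2$. Pure solitons are already absent for $m>1/3$, so some media carry breathers but no pure solitons.

## I. Introduction

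Equations of mKdV type model internal waves in stratified fluids and ion-acoustic waves in plasmas (see [1] and its references). In a nonuniform medium with gain or loss, they take the form

$$u_t+a(t)u^2u_x+b(t)u_{xxx}+[c_0(t)+c_1(t)x]u_x+d(t)u=0. \tag{1}$$

The standard mKdV equation has both solitons and breathers [2]. Its breathers are stable [3], they can be superposed [4], and they appear in the long-time resolution of generic solutions [5].

For Eq. (1), Liu and Yu [1] constructed a Lax pair and a Darboux transformation (DT), and from these obtained multi-solitons and breathers, under the constraint

$$a(t)=6\,b(t)\,e^{2\int[d(t)-c_1(t)]dt}. \tag{2}$$

By the criterion of Popovych and Vaneeva [6, 7], constraint (2) is, up to a constant factor, exactly the condition for a point transformation to map Eq. (1) to the standard equation. The results of [2–5] therefore carry over under (2), but cannot be transferred in this way when (2) fails.

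Outside the integrable case, weak damping has been treated by formal asymptotics [8], and a single soliton in a slowly varying medium has been treated rigorously [9]. Breather-like motion has been observed numerically for other perturbations of the mKdV equation [10]. Scattering thresholds for the Schrödinger equation with decaying damping are studied in [11].

To our knowledge, no breather of Eq. (1) has been constructed for all time with coefficients that depart from (2). We construct such breathers and find the exact power-law threshold for their existence. As an example, take constant coefficients with $a,b>0$ and $c_1<0$. Constraint (2) then forces $d/c_1=1$. We obtain multi-breathers on the whole interval $1/4<d/c_1<1$, and prove that there are none for $d/c_1\le1/4$.

The proof builds on several known ideas:

- solving backwards from infinite time [12, 13], used for solitons plus a linear wave in [14];
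- combining high-order approximate solutions with energy estimates, as in [15];
- Lyapunov functionals made from higher conservation laws [16, 3];
- a quartic multiplier identity of the kind used in [17].

The additional difficulties here are that the breathers move inside the radiation zone, that no symmetry protects their internal phases, and that the Lyapunov functional degenerates as $t\to\infty$.

Section II reduces the equation and states the results. Section III collects the conserved quantities and the Cauchy theory. Approximate solutions are built in Section IV and made exact in Section V. Section VI proves that the thresholds are as stated, and Section VII concludes.

## II. Reduction and main results

Let the coefficients be smooth with $a,b>0$. Put $\rho=e^{-\int c_1dt}$ and

$$\tilde t=\int b\rho^3dt,\qquad \tilde x=\rho x-\int c_0\rho\,dt,\qquad u=e^{-\int d\,dt}\,v,\qquad g=\frac{a}{6b}\,e^{-2\int(d-c_1)dt}.$$

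Assume that $\tilde t\to\infty$, and drop the tildes. Direct substitution, as in [7], gives

$$v_t+v_{xxx}+6g(t)v^2v_x=0,\qquad t\ge1. \tag{3}$$

Constraint (2) is the case $g\equiv1$. All solutions below are real. The function $q=\sqrt g\,v$ satisfies

$$q_t=\mathcal K(q)+\gamma q,\qquad \mathcal K(q)=-\partial_x(q_{xx}+2q^3),\qquad \gamma=\frac{g'}{2g}. \tag{4}$$

For $\alpha,\beta>0$, the breather profile is

$$B=2\,\partial_x\arctan\Big(\frac\beta\alpha\,\frac{\sin\theta}{\cosh y}\Big),\qquad y=\beta(x-X),\quad \theta=\alpha(x-X)+\vartheta. \tag{5}$$

It has $\int B^2dx=4\beta$. It solves $q_t=\mathcal K(q)$ when $\alpha,\beta$ are constant and

$$\dot X=\beta^2-3\alpha^2,\qquad \dot\vartheta=-2\alpha(\alpha^2+\beta^2) \tag{6}$$

(see [2, 3]). This is the solution that the two-fold DT produces from the zero seed with spectral parameters $(\beta\pm i\alpha)/2$.

In place of (2), we assume that for some $\delta>0$ and all $k$,

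$$C^{-1}t^{-1/2+\delta}\le g(t)\le Ct^{-\delta},\qquad |(t\partial_t)^kg|\le C_k\,g. \tag{7}$$

**Theorem 1.** *Assume (7). Let $n\ge1$, let $\mu_1^\infty,\dots,\mu_n^\infty$ be positive, and let $\alpha_1^\infty,\dots,\alpha_n^\infty$ be positive and distinct. Let $v_+$ be real, with $\hat v_+\in C_c^\infty$ supported away from the points $(\pm\alpha_j^\infty\pm\alpha_k^\infty)/2$, $1\le j,k\le n$. The choice $v_+=0$ is allowed.*

*Then Eq. (3) has a solution $v\in C([1,\infty);H^\infty)$ such that, for every $s$ and all large $t$,*

$$\Big\|v(t)-e^{-t\partial_x^3}v_+-g^{-1/2}\sum_{j=1}^nB_j\Big\|_{H^s}\le C_s\,t^{-\delta}. \tag{8}$$

*Here $B_j$ is the profile (5) with*

$$\beta_j=\mu_j(t)g(t),\qquad \mu_j(t)=\mu_j^\infty+O(t^{-\delta}),\qquad \alpha_j(t)=\alpha_j^\infty+O(t^{-\delta}),$$

*and $X_j,\vartheta_j$ obey (6) with arbitrarily prescribed integration constants.*

Thus each breather keeps four free parameters, as it does under the DT, and its mass $4\mu_j^\infty$ need not be small. The admissible $v_+$ are dense in $H^1$.

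Call an $H^1$ solution a *pure $n$-breather* if $\|v-g^{-1/2}\sum_jB_j\|_{L^2}\to0$ for some continuous parameter functions with three properties: $\beta_j/g$ have positive limits, $\alpha_j$ have distinct positive limits, and $g|X_j-X_k|\to\infty$ for $j\ne k$. The laws (6) are not required.

**Theorem 2.**

*(i) If $g\in L^2(1,\infty)$ and $g'\in L^1(1,\infty)$, then every $H^1$ solution of Eq. (3) scatters: $e^{t\partial_x^3}v(t)$ converges in $H^1$.*

*(ii) Let $g=t^{-m}$ with $m>0$, and let $n\ge1$. Pure $n$-breathers exist if and only if $m<1/2$.*

*(iii) Let $g=t^{-m}$ with $m>1/3$. Every nonzero $H^1$ solution has $\liminf_{t\to\infty}\|v_x\|_{L^2}>0$. In particular, it cannot approach in $H^1$ a finite sum of solitons $\pm g^{-1/2}\kappa_j\operatorname{sech}\kappa_j(x-X_j)$ with bounded masses $2\kappa_j(t)/g(t)$.*

For constant coefficients with $c_1<0$, the reduction gives $g=\text{const}\cdot t^{-m}$ with $m=\frac23(1-d/c_1)$. The constant is removed by scaling $v$. This gives the example in Section I.

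## III. Conserved quantities and Cauchy problem

The equation $q_t=\mathcal K(q)$ has conserved functionals $H_0,H_1,\dots$ with the following properties [18, 19].

- $H_k(q)$ equals $\frac12\int(\partial_x^kq)^2dx$ plus the integral of an even polynomial in $q,\dots,\partial_x^{k-1}q$ whose terms have degree at least four.
- $H_k'(q)\mathcal K(q)=0$ for every $q\in H^\infty$.
- The gradients $G_k$ satisfy $G_0=q$ and $G_{k+1}=\mathcal R_qG_k$, where $\mathcal R_qG=-G_{xx}-4q\int_{-\infty}^xqG_x$.

For a polynomial $f(\zeta)=\sum f_k\zeta^k$, write $H_f=\sum f_kH_k$ and $G_f=\sum f_kG_k$. Define

$$f_{\alpha,\beta}(\zeta)=\zeta^2+2(\beta^2-\alpha^2)\zeta+(\alpha^2+\beta^2)^2,$$

so that

$$f_{\alpha,\beta}(\xi^2)=[(\xi-\alpha)^2+\beta^2]\,[(\xi+\alpha)^2+\beta^2]. \tag{9}$$

**Lemma 1.** *If $f_{\alpha,\beta}$ divides $f$, then $G_f(B)=0$.*

*Proof.* We have $G_1=-q_{xx}-2q^3$ and $G_2=q_{xxxx}+10q^2q_{xx}+10qq_x^2+6q^5$. In this normalization, the fourth-order equation for breathers in [3, Section 3] reads $f_{\alpha,\beta}(\mathcal R_B)B=0$. Since $G_f(B)=f(\mathcal R_B)B$, the claim follows. ∎

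Let $\Lambda_f$ be the symmetric four-linear form for which $\Lambda_f(q,q,q,q)$ is the quartic part of $H_f$. Let $M_f(\xi_1,\dots,\xi_4)$ be its polynomial symbol on the hyperplane $\sum\xi_i=0$, normalized so that the symbol $1$ corresponds to $\int q^4$. The Fourier transform is unitary throughout.

**Lemma 2.** *Let $\alpha_1,\dots,\alpha_n$ be positive and distinct, and suppose $f(\xi^2)=\sigma_j(\xi-\alpha_j)^2+O((\xi-\alpha_j)^3)$ near each $\alpha_j$. Let $\xi_1,\dots,\xi_4\in\{\pm\alpha_1,\dots,\pm\alpha_n\}$ have sum zero. Then $M_f=-\sigma_j/6$ if they are a permutation of $(\alpha_j,\alpha_j,-\alpha_j,-\alpha_j)$, and $M_f=0$ otherwise.*

*Proof.* Put $F(\xi)=\xi f(\xi^2)$. The quartic part of $H_f'(q)\mathcal K(q)=0$ is

$$M_f\sum_i\xi_i^3=-\frac12\sum_iF(\xi_i).$$

Since $F(\pm\alpha_j)=0$, we get $M_f=0$ unless $\sum\xi_i^3=-3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$ vanishes. In that case the point is a permutation of some $(\xi,-\xi,\eta,-\eta)$. Approaching it along $(\xi+h,-\xi,\eta-h,-\eta)$ gives

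$$M_f(\xi,-\xi,\eta,-\eta)=-\frac{F'(\xi)-F'(\eta)}{6(\xi^2-\eta^2)}\quad(\xi^2\ne\eta^2),$$

and by continuity $M_f(\xi,-\xi,\xi,-\xi)=-F''(\xi)/(12\xi)$. Finally, $F'(\pm\alpha_j)=0$ and $F''(\alpha_j)=2\alpha_j\sigma_j$. ∎

For the Cauchy problem we use three estimates of Kenig, Ponce and Vega [20]. If $z=e^{-t\partial_x^3}z_0$, then

$$\|z_x\|_{L^\infty_xL^2_t}+\big\||\partial_x|^{1/4}z\big\|_{L^4_tL^\infty_x}\le C\|z_0\|_{L^2},\qquad \|z\|_{L^4_xL^\infty_t}\le C\|z_0\|_{\dot H^{1/4}}.$$

On a time interval $I$, set

$$\|v\|_{\mathcal Y(I)}=\|v\|_{L_t^\infty H^1}+\|v\|_{L^4_xL^\infty_t}+\|v_x\|_{L^4_tL^\infty_x}+\|v_x\|_{L^\infty_xL^2_t}+\|v_{xx}\|_{L^\infty_xL^2_t}.$$

**Lemma 3.** *Eq. (3) is globally well posed in $H^1$, and higher Sobolev regularity persists. The $L^2$ norm is conserved, and*

$$E=\int(v_x^2-gv^4)\,dx\quad\text{satisfies}\quad E'=-g'\int v^4dx. \tag{10}$$

*If $g'\in L^1$, then $v$ is bounded in $H^1$, and $\|v\|_{\mathcal Y(I)}$ is bounded in terms of $\sup_t\|v\|_{H^1}$ and $\|g\|_{L^2(I)}$.*

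*Proof.* Hölder's inequality gives $\|v_1v_2\partial_xv_3\|_{L^2_tH^1}\le C\prod\|v_i\|_{\mathcal Y}$. Here a term with two undifferentiated factors uses $L^4_xL^\infty_t$ twice, and a term with two first derivatives uses $L^4_tL^\infty_x$ twice.

By Minkowski's inequality, the Duhamel term is therefore at most $C\|g\|_{L^2(I)}\|v\|_{\mathcal Y(I)}^3$. The Duhamel map is a contraction whenever $\|g\|_{L^2(I)}\|v(t_0)\|_{H^1}^2$ is small.

Regularity persists because $\frac{d}{dt}\|v\|_{H^s}^2\le Cg\|v\|_\infty\|v_x\|_\infty\|v\|_{H^s}^2$. The two identities follow by integration by parts and approximation. Since $\int v^4\le\|v\|_2^3\|v_x\|_2$, we have $E\ge\frac12\|v_x\|_2^2-C$ and $|E'|\le C|g'|(E+C+1)^{1/2}$. This bounds the $H^1$ norm on any interval on which $g'$ is integrable. Subdividing $I$ gives the last claim. ∎

## IV. Approximate solutions

Assume (7) in this section and the next. The notation $O(t^{-\infty})$ means smaller than every power of $t$, in every Sobolev norm when the quantity depends on $x$. Write

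$$S=\operatorname{sech}y,\qquad L_+=-\partial_y^2+1-6S^2,\qquad L_-=-\partial_y^2+1-2S^2.$$

The kernels of $L_+$ and $L_-$ are spanned by $S'$ and $S$ respectively. Each operator has a continuous inverse on the Schwartz functions orthogonal to its kernel.

### One breather

Let $(\mu,\alpha)$ range over a small closed rectangle about $(\mu^\infty,\alpha^\infty)$. Put

$$\beta=\mu g,\qquad \epsilon=\frac1{t\beta^2}=O(t^{-2\delta}).$$

Let $\Sigma^k$ consist of the smooth real functions of $(\mu,\alpha,t)$ that are $O(t^{-k\delta})$ together with all their derivatives under $\partial_\mu,\partial_\alpha,t\partial_t$. Then $\beta,\epsilon,t^{-1}\in\Sigma^1$ and $t\gamma\in\Sigma^0$.

Let $\mathcal S^k$ be the analogous class of functions of $(y,\theta,\mu,\alpha,t)$ that are Schwartz in $y$, smooth in $\theta$, and change sign under $\theta\mapsto\theta+\pi$. They contain only odd harmonics in $\theta$. A *first harmonic* contains only $e^{\pm i\theta}$.

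We seek $q=Z_x$ with $Z=\beta U(y,\theta,\mu,\alpha,t)$, where $y,\theta$ are as in (5). The parameters move according to (6) and

$$\dot\mu=\mu p_1/t,\qquad \dot\alpha=\beta p_2/t. \tag{11}$$

With $\mathsf D=\alpha\partial_\theta+\beta\partial_y$, the chain rule gives

$$\frac{dZ}{dt}+Z_{xxx}+2Z_x^3-\gamma Z=\beta\mathcal E, \tag{12}$$

where

$$\mathcal E=\mathcal N(U)+U_t+\gamma(U+2yU_y)+\frac{p_1}t(U+yU_y+\mu U_\mu)+\frac{p_2}t(yU_\theta+\beta U_\alpha),$$

$$\mathcal N(U)=(1+\partial_\theta^2)(\alpha^3U_\theta+3\alpha^2\beta U_y)+3\alpha\beta^2(\partial_y^2-1)U_\theta+\beta^3(\partial_y^2-1)U_y+2\beta^2(\mathsf DU)^3.$$

The exact breather corresponds to $U_0=\frac2\beta\arctan(\frac\beta\alpha S\sin\theta)$, so $\mathcal N(U_0)=0$. Moreover $U_0-U_*\in\beta^2\mathcal S^0$, where $U_*=\frac2\alpha S\sin\theta$.

**Lemma 4.** *There are $p_1,p_2\in\Sigma^1$ and $W,\widetilde W\in\mathcal S^0$, with $W$ a first harmonic, such that*

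$$U=U_0+\epsilon W+t^{-1}\widetilde W \tag{13}$$

*gives $\mathcal E\in\mathcal S^k$ for every $k$.*

*Proof.* Suppose that $U$ has the form (13), that $p_i\in\Sigma^1$, and that $t\mathcal E=R\in\mathcal S^k$. Add $\epsilon V+t^{-1}\widetilde V$ to $U$ and $\omega_i$ to $p_i$, where $V,\widetilde V\in\mathcal S^k$, $V$ is a first harmonic, and $\omega_i\in\Sigma^k$.

We use $t\epsilon\beta^2=1$, $(1+\partial_\theta^2)V=0$ and $\mathsf DU-2S\cos\theta\in\mathcal S^1$. Modulo $\mathcal S^{k+1}$, the change in $t\mathcal E$ is

$$3\alpha(\partial_y^2-1)V_\theta+24\alpha S^2\cos^2\theta\,V_\theta+\alpha^3(1+\partial_\theta^2)\widetilde V_\theta+\omega_1(yU_*)_y+\omega_2\,y\,\partial_\theta U_*. \tag{14}$$

Every omitted term carries an extra factor in $\Sigma^1$ or $\mathcal S^1$. We make (14) equal to $-R$.

Write $\alpha V_\theta=Ae^{i\theta}+\text{c.c.}$, and let $R_1$ be the coefficient of $e^{i\theta}$ in $R$. The first harmonic of the equation is

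$$3L_+\operatorname{Re}A=\operatorname{Re}R_1+\frac{\omega_2}\alpha yS,\qquad 3L_-\operatorname{Im}A=\operatorname{Im}R_1-\frac{\omega_1}\alpha(yS)'.$$

Since $\int ySS'=-1$ and $\int S(yS)'=1$, these equations are solvable if

$$\omega_1=\alpha\int S\operatorname{Im}R_1\,dy,\qquad \omega_2=\alpha\int S'\operatorname{Re}R_1\,dy.$$

The remaining harmonics $e^{il\theta}$ have $|l|\ge3$. On them $(1+\partial_\theta^2)\partial_\theta$ acts as $i(l-l^3)\neq0$, which determines $\widetilde V$. The new residual satisfies $t\mathcal E\in\mathcal S^{k+1}$.

Start the induction at $k=0$ with $U=U_0$ and $p_i=0$. Then $R_1=-i\alpha^{-1}t\gamma\,(S+2yS')$ up to terms of order $k=1$. Since $\int S(S+2yS')=0$, the first corrections $\omega_i$ also lie in $\Sigma^1$.

Finally, sum the corrections by Borel's lemma, multiplying the $k$th one by a cutoff to $t\ge T_k$ with $T_k$ increasing fast enough. The sum differs from the $k$th iterate by a correction of order $k$. By (14), $t\mathcal E\in\mathcal S^k$ for every $k$. ∎

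The right sides of (11) lie in $t^{-1}\Sigma^1$. By contraction, (11) has a solution for large $t$ that converges to $(\mu^\infty,\alpha^\infty)$ at the rate $t^{-\delta}$. It satisfies

$$|\dot\alpha|+|\dot\beta|\le Cg/t. \tag{15}$$

Carry this out for each $j$, integrate (6), and put $Q_j=\partial_xZ_j$. By (12), $Q_j$ solves Eq. (4) up to $O(t^{-\infty})$. By (13),

$$Q_j-B_j=\beta_j\mathsf D(\epsilon W+t^{-1}\widetilde W),\qquad \|Q_j-B_j\|_{H^s}\le Cg^{1/2}t^{-2\delta}. \tag{16}$$

### The dispersive wave

Let $J=\operatorname{supp}\hat v_+\cap(0,\infty)$. For $x<0$, put $\eta=\sqrt{-x/(3t)}$ and $\Theta=\eta x+\eta^3t$. Stationary phase gives

$$\|e^{-t\partial_x^3}v_+-t^{-1/2}Y_*\|_{H^s}\le C_st^{-1},\qquad Y_*=(6\eta)^{-1/2}e^{i\pi/4}\hat v_+(\eta)e^{i\Theta}+\text{c.c.}$$

Define $\mathcal T^k$ like $\mathcal S^k$, for smooth functions of $(\eta,\Theta,t)$ supported in $\eta\in J$.

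**Lemma 5.** *There is $Y=Y_*+Y_1+t^{-1}\widetilde Y$, with $Y_1,\widetilde Y\in\mathcal T^1$ and $Y_1$ a first harmonic, such that $t^{-1/2}Y$ solves Eq. (3) up to $O(t^{-\infty})$.*

*Proof.* In these variables $\partial_x=\eta\partial_\Theta-(6\eta t)^{-1}\partial_\eta$, while $\Theta_t=\eta^3$ and $\eta_t=-\eta/(2t)$. The residual of $t^{-1/2}Y$ is $t^{-3/2}R$, where

$$R=tY_t+t\eta^3(1+\partial_\Theta^2)Y_\Theta-\tfrac12(1+\eta\partial_\eta)(1+\partial_\Theta^2)Y+t^{-1}\mathcal DY+2g\,\partial_x(Y^3).$$

Here $\mathcal D$ is a differential operator whose coefficients are smooth in $(\eta,1/t)$. For $Y=Y_*$ we have $R\in\mathcal T^1$.

Suppose $R\in\mathcal T^k$ with $k\ge1$, and let $R^{(1)}$ be its first-harmonic part. Add to $Y$ the term $\int_t^\infty R^{(1)}dt'/t'$ and the term $t^{-1}\widetilde V$, where $\eta^3(1+\partial_\Theta^2)\widetilde V_\Theta=R^{(1)}-R$. Both the integral and $\widetilde V$ lie in $\mathcal T^k$, and the new $R$ lies in $\mathcal T^{k+1}$. Conclude by Borel's lemma. ∎

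Put $Q_0=(g/t)^{1/2}Y$ and $Q=\sum_{j=0}^nQ_j$. We have $X_j=-3(\alpha_j^\infty)^2t+o(t)$ and $\alpha_j^\infty\notin J$. Hence the different pieces of $Q$ are at distances at least $ct$, while the breather widths are $O(t^{1/2})$. Products of different pieces are therefore $O(t^{-\infty})$, and

$$r:=Q_t-\mathcal K(Q)-\gamma Q=O(t^{-\infty}). \tag{17}$$

In every $W^{k,\infty}$ we also have $Q=O(g)$ and $Q_0=o(g)$.

## V. Multi-breather solutions

Fix an integer $s\ge2n$. For large $t$, define

$$f_t(\zeta)=(1+\zeta)^{s-2n}\prod_{j=1}^nf_{\alpha_j(t),\beta_j(t)}(\zeta),\qquad \|w\|_t^2=\int f_t(\xi^2)|\hat w|^2d\xi.$$

By (9) and (15),

$$g^2\|w\|_{H^s}^2\le C\|w\|_t^2,\qquad |\partial_tf_t(\xi^2)|\le Ct^{-1}f_t(\xi^2). \tag{18}$$

Write $H=H_{f_t}$ and $G=G_{f_t}$. Let $q=Q+w$ be a smooth solution of Eq. (4). For any functional $\Psi$, put $\operatorname{Rem}\Psi=\Psi(Q+w)-\Psi(Q)-\Psi'(Q)w$, and set

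$$\mathcal F=\operatorname{Rem}H.$$

In Lemmas 6–8, $t$ is large and $\|w\|_{H^s}\le t^{-2}$.

**Lemma 6.** *We have $|\dot{\mathcal F}|\le Ct^{-1}\|w\|_t^2+O(t^{-\infty})$.*

*Proof.* Use $H'(q)\mathcal K(q)=0$ at $q$ and at $Q$, together with its derivative $H''(Q)[\mathcal K(Q),w]+H'(Q)\mathcal K'(Q)w=0$. This gives

$$\dot{\mathcal F}=\operatorname{Rem}(\dot H+\gamma\widetilde H)-H''(Q)[r,w]-\int\partial_xG(Q)\,(6Qw^2+2w^3)\,dx, \tag{19}$$

where $\dot H=H_{\partial_tf_t}$ and $\widetilde H(q)=H'(q)q$.

In the first term, the quadratic parts of the functionals contribute $O(t^{-1})\|w\|_t^2$ by (18). The parts of degree at least four have coefficients $O(t^{-1})$, so they contribute $O(t^{-1}g^2)\|w\|_{H^s}^2$. The second term is $O(t^{-\infty})$. The $w^3$ term is $O(t^{-2})\|w\|_{H^s}^2$, which is acceptable because $g^2\ge c/t$.

It remains to estimate $\int Q_j\,\partial_xG(Q_j)\,w^2$ for each $j$, since the cross terms are $O(t^{-\infty})$.

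*The case $j\ge1$.* Lemma 1 gives $G(Q_j)=G(Q_j)-G(B_j)$. By (16), the nonlinear part of this difference is $O(g^3\epsilon)=O(g/t)$ in $W^{1,\infty}$. Its linear part is $f_t(-\partial_x^2)(Q_j-B_j)$. By (9), this operator gains a factor $\beta_j^2$ on first harmonics, so the linear part is also $O(g/t)$. Hence $Q_j\partial_xG(Q_j)=O(g^2/t)$ uniformly in $x$, and (18) applies.

*The case $j=0$.* Write $Y_*+Y_1=A(\eta,t)e^{i\Theta}+\text{c.c.}$ The nonoscillating terms cancel at leading order, leaving

$$Q_0\,\partial_xG(Q_0)=\frac gt\big(he^{2i\Theta}+\text{c.c.}\big)+O(g/t^2),\qquad h=i\eta f_t(\eta^2)A^2.$$

The error is $O(g^2/t)$. Split $w=w'+w''$, where $w'$ contains the frequencies within a small fixed distance of the points $\pm\alpha_k^\infty$. Then $\|w''\|_2\le C\|w\|_t$. The terms containing $w''$ are at most

$$C(g/t)\|w\|_2\|w\|_t\le Ct^{-1}\|w\|_t^2.$$

The frequencies of $(w')^2$ lie near $\pm\alpha_k^\infty\pm\alpha_l^\infty$, and so away from $\pm2J$. Since $\Theta_x=\eta\in J$ on the support of $h$, nonstationary phase shows that the Fourier transform of $he^{2i\Theta}$ is $O(t^{-\infty})$ at those frequencies. ∎

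Next we control the four directions associated with each breather. Fix $j$ and suppress it from the notation. Let $\phi_1,\dots,\phi_4$ be the partial derivatives of $Z$ with respect to $\vartheta,X,\mu,\alpha$:

$$\phi_1=\beta U_\theta,\quad \phi_2=-\beta\mathsf DU,\quad \phi_3=g(U+yU_y+\mu U_\mu),\quad \phi_4=yU_\theta+\beta U_\alpha. \tag{20}$$

Put $\ell_i=\int w\phi_i\,dx$. Let $\boldsymbol\ell$ be the vector listing $(t\ell_1,t\ell_2,\ell_3,\ell_4)$ for all $n$ breathers.

**Lemma 7.** *We have $|\dot{\boldsymbol\ell}|\le Ct^{-1}|\boldsymbol\ell|+Ct\|w\|_{H^s}^2+O(t^{-\infty})$.*

*Proof.* Let $(P_1,\dots,P_4)$ be the vector field on $(\vartheta,X,\mu,\alpha)$ given by (6) and (11). Identity (12) holds for all values of these parameters, so we may differentiate it in the $i$th one:

$$\frac{d\phi_i}{dt}+\partial_x^3\phi_i+6Q_j^2\partial_x\phi_i-\gamma\phi_i=-\sum_l(\partial_iP_l)\phi_l+O(t^{-\infty}).$$

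Replacing $Q_j^2$ by $Q^2$ costs $O(t^{-\infty})$. The equation for $w$ is

$$w_t=-w_{xxx}-\partial_x(6Q^2w+6Qw^2+2w^3)+\gamma w-r.$$

Since $\partial_x\phi_i$ is bounded, integration by parts gives

$$\dot\ell_i=2\gamma\ell_i-\sum_l(\partial_iP_l)\ell_l+O(\|w\|_{H^s}^2)+O(t^{-\infty}).$$

Now $\partial_iP_l=0$ for $i\le2$. For $i\ge3$, it is $O(1)$ when $l\le2$ and $O(t^{-1})$ when $l\ge3$. The weights in $\boldsymbol\ell$ give the claim. ∎

We use Weinstein's coercivity theorem [21] in its equivalent penalized form. For $\psi=\psi_R+i\psi_I\in H^1$,

$$\langle L_+\psi_R,\psi_R\rangle+\langle L_-\psi_I,\psi_I\rangle\ge c\|\psi\|_{H^1}^2-C\,\Gamma(\psi), \tag{21}$$

where

$$\Gamma(\psi)=\langle\psi_R,S\rangle^2+\langle\psi_R,yS\rangle^2+\langle\psi_I,S'\rangle^2+\langle\psi_I,(yS)'\rangle^2.$$

**Lemma 8.** *We have $\|w\|_t^2\le C\mathcal F+C|\boldsymbol\ell|^2$.*

*Proof.* Below, $o(1)$ is uniform in $w$ as $t\to\infty$. Put

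$$f_\infty=(1+\zeta)^{s-2n}\prod_j\big(\zeta-(\alpha_j^\infty)^2\big)^2,\qquad Q_*=\sum_j\beta_jS(y_j)(e^{i\theta_j}+e^{-i\theta_j}).$$

Let $\sigma_j>0$ be the constants of Lemma 2 for $f_\infty$. We have $f_t\to f_\infty$ coefficientwise and $Q-Q_*=o(g)$ in $W^{s,\infty}$. Taylor expansion and (18) give

$$2\mathcal F=\|w\|_t^2+12\Lambda_{f_\infty}(Q_*,Q_*,w,w)+o(1)\|w\|_t^2. \tag{22}$$

Split $w=w_0+\sum_jw_j$, where $w_j$ contains the frequencies with $\big||\xi|-\alpha_j(t)\big|\le g^{1/2}$. The splitting is orthogonal for $\|\cdot\|_t$. By (9), $g\|w_0\|_{H^s}^2\le C\|w\|_t^2$. Hence the terms of $\Lambda_{f_\infty}$ that contain $w_0$ are at most

$$Cg^2\|w_0\|_{H^s}\|w\|_{H^s}\le Cg^{1/2}\|w\|_t^2.$$

Write the positive-frequency part of $w_j$ as $\beta_j^{1/2}\psi_j(y_j)e^{i\theta_j}$. Then (9) gives

$$\|w_j\|_t^2=(2\sigma_j+o(1))\,\beta_j^2\|\psi_j\|_{H^1}^2.$$

The Fourier transform of $Q_*$ has $L^1$ norm $O(g)$. Its part outside the same frequency windows is $o(g)$, even with polynomial weights. Up to $o(g^2)\|w\|_{H^s}^2$, all four frequencies in the quartic term therefore lie within $o(1)$ of points $\pm\alpha_k^\infty$, and these points must sum to zero. By Young's inequality, we may freeze $M_{f_\infty}$ at them with an error of the same size.

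By Lemma 2, only terms with a single index $j$, two plus signs and two minus signs remain. Therefore

$$12\Lambda_{f_\infty}(Q_*,Q_*,w,w)=-2\sum_j\sigma_j\beta_j^2\int S^2\big(4|\psi_j|^2+\psi_j^2+\bar\psi_j^2\big)dy+o(1)\|w\|_t^2.$$

The bracket equals $6\psi_{j,R}^2+2\psi_{j,I}^2$, so (22) becomes

$$2\mathcal F=\|w_0\|_t^2+2\sum_j\sigma_j\beta_j^2\big(\langle L_+\psi_{j,R},\psi_{j,R}\rangle+\langle L_-\psi_{j,I},\psi_{j,I}\rangle\big)+o(1)\|w\|_t^2. \tag{23}$$

It remains to bound $\Gamma(\psi_j)$. For a fixed Schwartz function $h$,

$$\int w\,\beta_j^{1/2}h(y_j)e^{-i\theta_j}dx=\int\psi_jh\,dy+o(1)\|w\|_2.$$

By (20), the four functions

$$\beta^{-1/2}\phi_1,\qquad \beta^{1/2}\phi_4,\qquad -\beta^{-3/2}(\phi_2+\alpha\phi_1),\qquad \mu\beta^{-1/2}\phi_3$$

equal, up to $o(1)$ in $L^2(dx)$, the factor $2\alpha^{-1}\beta^{1/2}$ times

$$S\cos\theta,\qquad yS\cos\theta,\qquad S'\sin\theta,\qquad (yS)'\sin\theta$$

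respectively. Since $g^{-1}\le Ct^2$, it follows that $g^2\Gamma(\psi_j)\le C|\boldsymbol\ell|^2+o(1)\|w\|_t^2$. Inserting this and (21) into (23) proves the lemma. ∎

**Proof of Theorem 1.** Take $T_\nu\to\infty$, and let $q_\nu=Q+w$ be the smooth solution of Eq. (4) with $w(T_\nu)=0$.

Fix a large $N$. Suppose that $\|w\|_{H^s}\le t^{-N}$ on an interval $[t_*,T_\nu]$ with $t_*$ large. Lemma 7 gives

$$|\dot{\boldsymbol\ell}|\le C_0t^{-1}|\boldsymbol\ell|+C_Nt^{1-2N},$$

with $C_0$ independent of $N$. If $2N-2>C_0$, integration backwards from $\boldsymbol\ell(T_\nu)=0$ yields $|\boldsymbol\ell|\le C_Nt^{2-2N}$. Lemmas 6 and 8 then give

$$-\dot{\mathcal F}\le C_1t^{-1}\mathcal F+C_Nt^{3-4N},$$

with $C_1$ independent of $N$. Multiply by $t^{C_1}$ and integrate from $t$ to $T_\nu$. If $4N-4>C_1$, we obtain $\mathcal F\le C_Nt^{4-4N}$. By Lemma 8 and (18),

$$\|w\|_{H^s}^2\le C_Nt^{5-4N}\le\tfrac14t^{-2N},$$

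provided that $N\ge3$ and $t\ge T(s,N)$, where $T(s,N)$ is independent of $\nu$. By continuity, the assumed bound holds on all of $[T(s,N),T_\nu]$.

The sequence $q_\nu$ does not depend on $s$ or $N$. By these bounds, the equation and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly for large $t$ to a solution $q$. Weak lower semicontinuity gives $q-Q=O(t^{-\infty})$.

By Lemma 3 and the uniqueness of smooth solutions, $v=g^{-1/2}q$ extends to a solution in $C([1,\infty);H^\infty)$. Estimate (8) follows from (16) and Lemma 5. ∎

## VI. Thresholds for breathers and solitons

**Proof of Theorem 2(i).** By Lemma 3, $\|v\|_{\mathcal Y([1,\infty))}$ is finite. Hence $gv^2v_x\in L^1_tH^1$, and Duhamel's formula shows that $e^{t\partial_x^3}v(t)$ converges. ∎

**Proof of Theorem 2(ii).** For $0<m<1/2$, condition (7) holds with $\delta=\min(m,\frac12-m)$. Theorem 1 with $v_+=0$ gives pure $n$-breathers.

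For $m>1/2$, part (i) shows that $|\hat v(t)|$ converges in $L^2$. For a pure $n$-breather, however, $|\hat v|^2d\xi$ concentrates its nonzero mass at finitely many points. This is a contradiction.

Now let $m=1/2$, and suppose that $v$ is a pure $n$-breather. With $\mu_j=\beta_j/g$, we have $\|v-v_*\|_2\to0$, where

$$v_*=\sum_j\mu_j\sqrt g\,S(y_j)(e^{i\theta_j}+e^{-i\theta_j}).$$

We show that the spectrum of $v$ cannot narrow as this profile requires.

Fix a real $\chi\in C_c^\infty$. For large $T$, let $\Pi$ be the Fourier multiplier with symbol $\chi\big((|\xi|-\alpha_1(T))/g(T)\big)$. The kernels of $\Pi$ and $\partial_x\Pi$ are bounded in $L^1$, uniformly in $T$. The function $\Phi(t)=\langle\Pi v,v\rangle$ satisfies

$$\Phi'=4g\langle\partial_x\Pi v,v^3\rangle.$$

On $[T,2T]$ we have $\int g^2dt=\log2$, so $\|v\|_{\mathcal Y}\le C$ by Lemma 3. Also $\|v_*\|_\infty^2\le Cg$. Consequently

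$$\|v^2\partial_x\Pi v\|_{L^2_{t,x}}+\|v_*^2\partial_x\Pi v\|_{L^2_{t,x}}\le C.$$

Since $|v^3-v_*^3|\le\frac32|v-v_*|(v^2+v_*^2)$, we may replace $v^3$ by $v_*^3$ in $\int_T^{2T}\Phi'dt$ at a cost of $o(1)$. Since $\|v_*^3\|_2\le Cg$, we may then change $\partial_x\Pi v$ by $o(1)$ in $L^2$ at the same cost. Up to such a change,

$$\partial_x\Pi v=\mu_1\sqrt g\,\big(i\alpha_1S_1(y_1)e^{i\theta_1}+\text{c.c.}\big),\qquad \hat S_1(k)=\chi\Big(\frac{\alpha_1(t)-\alpha_1(T)+\beta_1(t)k}{g(T)}\Big)\hat S(k).$$

The functions $S_1$ are bounded in the Schwartz class. By the separation of the centres and the oscillation in $\theta_1$, the pairing of this expression with $v_*^3$ is

$$6\mu_1^3g\operatorname{Re}\Big(i\alpha_1\int S_1S^3dy\Big)+o(g).$$

The integral is real by Plancherel's theorem, because $\hat S_1$ and $\widehat{S^3}$ are real. Hence $\Phi(2T)-\Phi(T)\to0$.

Choose a sequence of $T$ along which $(\alpha_1(2T)-\alpha_1(T))/g(T)\to h\in[-\infty,\infty]$, and let $\mu=\lim\mu_1$. Evaluating $\Phi$ on $v_*$ at the times $T$ and $2T$ gives, for every $\chi$,

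$$\int\chi(\mu k)|\hat S|^2dk=\int\chi\big(h+\mu k/\sqrt2\big)|\hat S|^2dk.$$

If $h$ is infinite, the right side is always zero. If $h$ is finite, the two measures have different variances. Both cases are impossible. ∎

**Proof of Theorem 2(iii).** Suppose that $\liminf\|v_x\|_2=0$. By (10), $E$ is nondecreasing, so $E\le0$ for all $t$. Then $\|v_x\|_2^2\le g\|v\|_2^3\|v_x\|_2$, which gives

$$\|v_x\|_2\le Cg,\qquad \|v\|_\infty^2\le Cg.$$

Let $\Pi$ now be the projection to $|\xi|\le T^{-1/3}$. On $[T,2T]$,

$$\|\Pi v_t\|_2\le C(T^{-2/3}g+g^3),\qquad \|(1-\Pi)v\|_2\le CT^{1/3}g.$$

Therefore $\|v(2T)-v(T)\|_2\le C(T^{1/3-m}+T^{1-3m})$. This is summable over $T=2^k$, so $v(2^k)$ converges in $L^2$. The limit has zero derivative, so it vanishes. Conservation of the $L^2$ norm gives $v=0$.

Finally, solitons of bounded mass have $\kappa_j=O(g)$, so their derivatives tend to zero in $L^2$. ∎

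## VII. Conclusions

(1) Constraint (2) is not necessary for Eq. (1) to have breathers. Under the bounds (7), any number of breathers with distinct carrier wave numbers and arbitrary masses can be realized by an exact global solution, on top of any dispersive wave from a dense class. These solutions are specified by their large-time behaviour rather than by a closed formula.

(2) In the original variables, the $j$th breather has asymptotic amplitude $2\mu_j^\infty e^{-\int d\,dt}\sqrt g$ and width $(\mu_j^\infty\rho g)^{-1}$. The imaginary part of its spectral parameter is asymptotically proportional to $\rho$, as in [1]. The real part is proportional to $\rho g$ instead.

(3) For $g=t^{-m}$ with $m>0$, pure multi-breathers exist exactly when $m<1/2$. For $1/3<m<1/2$ they exist although pure solitons do not. For $m>1/2$ every $H^1$ solution scatters. This includes the cylindrical and spherical mKdV equations, where $m=1$ and $m=2$.

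(4) We have not treated the stability of the new solutions, the existence of solitons for $0<m\le1/3$, or the scattering of general solutions at $m=1/2$.
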